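\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,{\rm d}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclarePairedDelimiter\inner{\langle}{\rangle}

\title{A Short Proof of the Tight Reverse Minkowski Inequality\\ for the Epstein Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

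\maketitle

\begin{abstract}
We give a short proof of the following theorem of Eisenberg, Regev, and Stephens-Davidowitz. For $s>n/2$ and $0\le q\le (2s-n)/(n+2)$, the sum
\[
  \sum_{\vec y\in\lat\setminus\{\vec0\}}(\|\vec y\|^2+q)^{-s}
\]
is maximized by $\Z^n$, uniquely up to isometry, among lattices $\lat\subset\R^n$ having no sublattice of determinant less than one. The new ingredient is a random shear under which each individual term has non-negative expected second derivative.
\end{abstract}

\section{Introduction}

A lattice $\lat\subset\R^n$ is the group generated by a basis of $\R^n$, and its determinant $\det(\lat)$ is the volume of the parallelepiped spanned by that basis. By Minkowski's first theorem, a small determinant forces $\lat$ to contain short vectors. \emph{Reverse} Minkowski theorems say that $\lat$ can have many short vectors only when one of its sublattices has small determinant. Following~\cite{LRR26}, we call $\lat$ \emph{weakly stable} if all of its sublattices, of every rank, have determinant at least one.

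Settling a conjecture of Dadush (see~\cite{DR16}), Regev and Stephens-Davidowitz~\cite{RS24} showed that the theta function
\[
  \Theta(\lat,i\tau):=\sum_{\vec y\in\lat}e^{-\pi\tau\|\vec y\|^2}
\]
of a weakly stable lattice is at most $3/2$ once $\tau\ge100(\log n+2)^2$. (See~\cite{LRR26} for a threshold of the optimal order $\log n$.) They also asked whether every weakly stable lattice satisfies
\begin{equation}\label{eq:tight}
  \Theta(\lat,i\tau)\le\Theta(\Z^n,i\tau)
\end{equation}
for every $\tau>0$. Eisenberg, Regev, and Stephens-Davidowitz~\cite{ERS22} proved an averaged form of this inequality. It concerns the function
\[
  \zeta'(\lat,s;q):=\sum_{\vec y\in\lat\setminus\{\vec0\}}(\|\vec y\|^2+q)^{-s}\;,
\]
which for $q=0$ is the Epstein zeta function.

\begin{theorem}[\cite{ERS22}]\label{thm:main}
Let $s>n/2$ and $0\le q\le(2s-n)/(n+2)$. Every weakly stable lattice $\lat\subset\R^n$ satisfies
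\[
  \zeta'(\lat,s;q)\le\zeta'(\Z^n,s;q)\;,
\]
and equality holds exactly when $\lat$ is the image of $\Z^n$ under an orthogonal transformation.
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}, covering the whole range of parameters and the case of equality. Beyond basic facts about lattices, it relies only on Mahler's compactness theorem and on Poisson summation for a Gaussian.

\subsection{Our techniques}

We keep the outline of~\cite{ERS22}, which to our knowledge contains the only previous proof. That outline descends from work of Shapira and Weiss~\cite{SW16} and from~\cite{RS24}. Take a maximizer and write it as an orthogonal sum $\M\oplus\N$ with $\N$ indecomposable, aiming to show that $\N$ has rank one. If $\N$ has a non-zero sublattice of lower rank and determinant one, then splitting off that sublattice increases $\zeta'$. If not, then $\N$ is free to move, and one must find a motion that increases $\zeta'$.

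This last step is the main difficulty. When $\M=\{\vec0\}$ it follows from a computation of the Laplacian, as in~\cite{SS06,RS24}. For general $\M$, the proof in~\cite{ERS22} deforms $\N$ inside its own span. Vectors with a long component in $\M$ then contribute \emph{negatively} to the Laplacian, so positivity has to be recovered by summing over $\M$. This is done by expressing the Fourier transform of $(\|\vec y\|^2+q)^{-s}$ through Bessel functions, applying a Poisson formula for slowly decaying functions, and using a Bessel recurrence.

Our observation is that $\N$ may also be tilted towards $\M$. Any shear that fixes $\M$ pointwise preserves weak stability as long as the quotient by $\M$ stays weakly stable. We choose such a shear at random so that the tilting exactly cancels the negative contributions. With $f(t):=(t+q)^{-s}$, the expected second derivative of the term indexed by $\vec y$ is then a non-negative multiple of
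\[
  2tf''(t)+(n+2)f'(t)\;,\qquad t=\|\vec y\|^2\ge1\;.
\]
This is non-negative for all $t\ge1$ precisely when $q\le(2s-n)/(n+2)$. The short computation in Lemma~\ref{lem:shear} thus replaces both the Laplacian and the Bessel functions.

A second simplification is to maximize over weakly stable lattices of an arbitrary fixed determinant. This removes the reduction to determinant one, which in~\cite{ERS22} is a separate iterative construction.

\subsection{Relationship with the theta function}

The proof uses only three properties of $f$, which are listed in Section~\ref{sec:sums}. They also hold for $f(t)=e^{-\pi\tau t}$ when $\tau\ge(n+2)/(2\pi)$. So the same argument gives Eq.~\eqref{eq:tight} in this range, a result of~\cite{RS24}. It does not reach all $\tau$, since the theta function has stable local maxima for some parameters~\cite{HMTVZ23}. As far as we know, Eq.~\eqref{eq:tight} remains open in general. Kominers~\cite{Kom26} has proved it for integral unimodular lattices of rank at most $32$.

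\section{Preliminaries}

The results in this section are standard, and we include the short proofs of all but the two classical theorems.

\subsection{Lattices}

A lattice of rank $k$ is a group generated by $k$ linearly independent vectors. Its determinant is the $k$-dimensional volume of the parallelepiped that they span, with $\det(\{\vec0\}):=1$. Any subgroup $\lat'\subseteq\lat$ is a \emph{sublattice}, and it is \emph{primitive} if $\lat'=\lat\cap\spn(\lat')$. In that case the orthogonal projection of $\lat$ onto $\spn(\lat')^\perp$ is a lattice $\lat/\lat'$ of determinant $\det(\lat)/\det(\lat')$. The symbol $\oplus$ denotes a sum of lattices lying in mutually orthogonal subspaces. The dual $\lat^*$ consists of the $\vec w\in\spn(\lat)$ with $\inner{\vec w,\lat}\subseteq\Z$, and $\lat^{**}=\lat$.

\begin{theorem}[Mahler; see {\cite[Ch.~V]{Cas59}}]\label{thm:mahler}
Consider a sequence of rank-$n$ lattices in $\R^n$, all with the same determinant and with no non-zero vector shorter than one. Along some subsequence, these lattices have bases that converge to a basis of $\R^n$.
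\end{theorem}

\begin{theorem}[Poisson summation; see, e.g.,~\cite{Ban93}]\label{thm:poisson}
For a lattice $\lat$ of rank $k$, $\vec u\in\spn(\lat)$, and $\tau>0$,
\[
  \sum_{\vec x\in\lat}e^{-\pi\tau\|\vec x+\vec u\|^2}
  =\frac{\tau^{-k/2}}{\det(\lat)}\sum_{\vec w\in\lat^*}e^{-\pi\|\vec w\|^2/\tau}\cos(2\pi\inner{\vec w,\vec u})\;.
\]
\end{theorem}

\subsection{Weakly stable lattices}

Sublattices of a weakly stable lattice are weakly stable, and its non-zero vectors have length at least one. We need three more facts (compare~\cite{Gra84,RS24}).

\begin{proposition}\label{prop:stable}
Let $\lat$ be a lattice and $\lat'\subseteq\lat$ a sublattice.
\begin{enumerate}
\item\label{item:extension} If $\lat'$ is primitive and both $\lat'$ and $\lat/\lat'$ are weakly stable, then so is $\lat$.
\item\label{item:quotient} If $\lat$ is weakly stable and $\det(\lat')=1$, then $\lat'$ is primitive and $\lat/\lat'$ is weakly stable.
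\item\label{item:open} If $\lat$ is weakly stable and no sublattice $\K$ with $0<\rank(\K)<\rank(\lat)$ has determinant one, then $A\lat$ is weakly stable for all $A\in\mathsf{SL}(\spn(\lat))$ close enough to the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lat'$ be primitive, and let $P$ be the orthogonal projection onto $\spn(\lat')^\perp$. Every sublattice $\K\subseteq\lat$ satisfies
\begin{equation}\label{eq:det}
  \det(\K)\ge\det(\K\cap\lat')\det(P\K)\;,\quad\text{with equality if }\lat'\subseteq\K\;.
\end{equation}
Indeed, a basis of $\K\cap\lat'$ followed by lifts of a basis of $P\K$ is a basis of $\K$, and $\det(\K)$ is the product of the distances from each basis vector to the span of its predecessors. Adjoining $\lat'$ to the predecessors of each lift turns this product into the right-hand side. This increases no distance, and changes none if $\lat'\subseteq\K$.

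Item~\ref{item:extension} is immediate from Eq.~\eqref{eq:det}. In Item~\ref{item:quotient}, if $\lat'$ has index $m$ in $\lat\cap\spn(\lat')$, then the latter has determinant $1/m$, so $m=1$. Each sublattice of $\lat/\lat'$ is $P\K$ for some $\K$ with $\lat'\subseteq\K\subseteq\lat$, and then $\det(P\K)=\det(\K)\ge1$.

For Item~\ref{item:open}, the determinant of a rank-$k$ sublattice is the length of a vector in the lattice $\bigwedge^k\lat$, so only finitely many such values lie below any given bound. Hence there is a $\delta>0$ with $\det(\K)\ge1+\delta$ whenever $0<\rank(\K)<\rank(\lat)$. For these $\K$ and for $A$ near the identity, $\det(A\K)\ge\|A^{-1}\|^{-\rank(\K)}(1+\delta)\ge1$. The determinants of the remaining sublattices are unchanged by $A$.
\end{proof}

\subsection{The Epstein zeta function and direct sums}\label{sec:sums}

From now on, fix $n$, $s$, and $q$ as in Theorem~\ref{thm:main}, and write
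\[
  f(t):=(t+q)^{-s}\;,\qquad F(\lat):=\sum_{\vec y\in\lat\setminus\{\vec0\}}f(\|\vec y\|^2)=\zeta'(\lat,s;q)\;.
\]
We use the following properties of $f$ on $(0,\infty)$.
\begin{enumerate}
\item[(a)] $f^{(j)}(t)=O(t^{-s-j})$ for $j=0,1,2$. Since $2s>n$, it follows that $F(\lat)$ is finite.
\item[(b)] $f(t)=\int_0^\infty e^{-\pi\tau t}\intd\mu(\tau)$ for a non-zero positive measure $\mu$ on $(0,\infty)$. In particular, $f$ is positive and strictly decreasing.
\item[(c)] $2tf''(t)+(n+2)f'(t)$ is non-negative at $t=1$ and positive for $t>1$.
\end{enumerate}
Property (a) is clear, and (b) is the Gamma integral, with ${\rm d}\mu=\pi^s\Gamma(s)^{-1}\tau^{s-1}e^{-\pi q\tau}\intd\tau$. Property (c) follows from $2s-n>0$, $(n+2)q\le 2s-n$, and the identity
\[
  2tf''(t)+(n+2)f'(t)=s(t+q)^{-s-2}\big((2s-n)t-(n+2)q\big)\;.
\]

The next lemma and its proof come from~\cite{Ban93,RS24}, and it plays the same role in~\cite{ERS22}.

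\begin{lemma}\label{lem:split}
Let $\lat'$ be a primitive sublattice of $\lat\subset\R^n$. Then either $\lat=\lat'\oplus(\lat/\lat')$ or $F(\lat)<F(\lat'\oplus(\lat/\lat'))$.
\end{lemma}

\begin{proof}
The points of $\lat$ that project to $\vec z\in\lat/\lat'$ form a coset $\vec z+\vec u_{\vec z}+\lat'$ with $\vec u_{\vec z}\in\spn(\lat')$. Therefore
\[
  \Theta(\lat,i\tau)=\sum_{\vec z\in\lat/\lat'}e^{-\pi\tau\|\vec z\|^2}\sum_{\vec x\in\lat'}e^{-\pi\tau\|\vec x+\vec u_{\vec z}\|^2}\;.
\]
By Theorem~\ref{thm:poisson}, replacing $\vec u_{\vec z}$ by $\vec0$ strictly increases the inner sum unless all the cosines equal one, that is, unless $\vec u_{\vec z}\in\lat'$. If $\vec u_{\vec z}\in\lat'$ for all $\vec z$, then $\lat=\lat'\oplus(\lat/\lat')$. Otherwise $\Theta(\lat,i\tau)<\Theta(\lat'\oplus(\lat/\lat'),i\tau)$ for every $\tau>0$. Subtract one from both sides and integrate against $\mu$.
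\end{proof}

\section{An inequality for the second derivative along a shear}

For orthogonal vectors $\vec a,\vec b\in\R^n$ and $\eps\in\R$, define the \emph{shear}
\[
  T_\eps\vec y:=\vec y+\eps\inner{\vec b,\vec y}\,\vec a\;.
\]
It has determinant one and fixes every vector orthogonal to $\vec b$.

\begin{lemma}\label{lem:shear}
Let $W\subseteq\R^n$ be a two-dimensional subspace. There are random orthogonal vectors $\vec a\in\R^n$ and $\vec b\in W$, with $\|\vec a\|^2=n+2$ and $\|\vec b\|=1$, such that for every $\vec y\ne\vec0$,
\[
  \E\bigg[\frac{{\rm d}^2}{{\rm d}\eps^2}f(\|T_\eps\vec y\|^2)\Big|_{\eps=0}\bigg]
  =r^2\big(2tf''(t)+(n+2)f'(t)\big)\;,
\]
where $t:=\|\vec y\|^2$ and $r$ is the length of the orthogonal projection of $\vec y$ onto $W$.
\end{lemma}

\begin{proof}
Use orthonormal coordinates whose first two axes span $W$. Take a uniform angle $\theta$ and uniform signs $\sigma_3,\ldots,\sigma_n\in\{\pm1\}$, all independent, and set
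\[
  \vec a:=(-2\sin\theta,\,2\cos\theta,\,\sigma_3,\ldots,\sigma_n)\;,\qquad
  \vec b:=(\cos\theta,\,\sin\theta,\,0,\ldots,0)\;.
\]
Writing $\vec y=(r\cos\phi,r\sin\phi,y_3,\ldots,y_n)$, we have
\[
  \alpha:=\inner{\vec a,\vec y}=2r\sin(\phi-\theta)+\sum_{j\ge3}\sigma_jy_j\;,\qquad
  \beta:=\inner{\vec b,\vec y}=r\cos(\phi-\theta)\;.
\]
Since $\cos^2$ has mean $1/2$ and $\sin^2\cos^2$ has mean $1/8$,
\[
  \E[\beta^2]=\frac{r^2}{2}\;,\qquad
  \E[\alpha^2\beta^2]=\frac{r^4}{2}+\frac{r^2}{2}\sum_{j\ge3}y_j^2=\frac{r^2t}{2}\;.
\]
Now $\|T_\eps\vec y\|^2=t+2\eps\alpha\beta+\eps^2(n+2)\beta^2$, so the second derivative in question is
\[
  4\alpha^2\beta^2f''(t)+2(n+2)\beta^2f'(t)\;.
\]
Taking the expectation gives the result.
\end{proof}

\begin{corollary}\label{cor:shear}
For every weakly stable lattice $\lat\subset\R^n$ of rank $n$ and every two-dimensional subspace $W$, there are orthogonal vectors $\vec a\in\R^n$ and $\vec b\in W$ such that $\eps\mapsto F(T_\eps\lat)$ does not have a local maximum at $\eps=0$.
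\end{corollary}

\begin{proof}
Take $\vec a,\vec b$ from Lemma~\ref{lem:shear}. For $|\eps|\le1/(2\sqrt{n+2})$ we have $\|T_\eps\vec y\|\ge\|\vec y\|/2$. So by (a), $f(\|T_\eps\vec y\|^2)$ and its first two derivatives in $\eps$ are $O(\|\vec y\|^{-2s})$, uniformly in $\eps$, $\vec a$, and $\vec b$. We may therefore differentiate $F(T_\eps\lat)$ twice and take expectations term by term.

Every non-zero $\vec y\in\lat$ has $t\ge1$, so by Lemma~\ref{lem:shear} and (c), every term has non-negative expected second derivative at $\eps=0$. Since $\lat$ spans $\R^n$, some term has $r>0$ and $t>1$, and this term contributes a positive amount. Hence, for some outcome of $\vec a,\vec b$, the second derivative of $F(T_\eps\lat)$ at $0$ is positive.
\end{proof}

\section{Proof of the main theorem}

For $D\ge1$, let $\mathcal X_D$ be the (non-empty) set of weakly stable lattices in $\R^n$ with rank $n$ and determinant $D$.

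\begin{theorem}\label{thm:maximizer}
The function $F$ attains its maximum on $\mathcal X_D$, and every maximizer has an orthogonal basis.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mahler}, there is a sequence $B_j\Z^n\in\mathcal X_D$ along which $F$ tends to its supremum and the matrices $B_j$ converge to an invertible matrix $B$. For each sublattice $\K\subseteq\Z^n$, the inequality $\det(B_j\K)\ge1$ passes to the limit, as does $|\det(B_j)|=D$. So $B\Z^n\in\mathcal X_D$. For large $j$ we have $\|B_j\vec z\|\ge\|B\vec z\|/2$ for all $\vec z$, so dominated convergence shows that $B\Z^n$ is a maximizer.

Now let $\lat$ be any maximizer, and write it as an orthogonal sum with as many non-zero summands as possible. Suppose for contradiction that some summand $\N$ has rank at least two. Let $\M$ be the sum of the others, possibly $\{\vec0\}$, so that $\lat=\M\oplus\N$.

First assume that $\N$ has a sublattice $\K$ with $\det(\K)=1$ and $0<\rank(\K)<\rank(\N)$. By Items~\ref{item:quotient} and~\ref{item:extension} of Proposition~\ref{prop:stable}, $\K$ is primitive in $\lat$ and $\K\oplus(\lat/\K)\in\mathcal X_D$. Since $\lat$ is a maximizer, Lemma~\ref{lem:split} gives
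\[
  \lat=\K\oplus(\lat/\K)=\M\oplus\K\oplus(\N/\K)\;.
\]
This yields a decomposition with more summands, a contradiction.

Now assume that there is no such $\K$. Apply Corollary~\ref{cor:shear} to $\lat$ and a two-dimensional subspace $W\subseteq\spn(\N)$. Since $\vec b$ is orthogonal to $\M$, the shear $T_\eps$ fixes $\spn(\M)$ pointwise, so $\M$ is a primitive sublattice of $T_\eps\lat$. Writing $P$ for the orthogonal projection onto $\spn(\N)$, we have
\[
  (T_\eps\lat)/\M=A_\eps\N\;,\qquad\text{where}\quad A_\eps\vec y:=\vec y+\eps\inner{\vec b,\vec y}\,P\vec a\;.
\]
As $\inner{P\vec a,\vec b}=\inner{\vec a,\vec b}=0$, the map $A_\eps$ is a shear of $\spn(\N)$ and has determinant one. For small $|\eps|$, Item~\ref{item:open} of Proposition~\ref{prop:stable} shows that $A_\eps\N$ is weakly stable, and Item~\ref{item:extension} then shows that $T_\eps\lat\in\mathcal X_D$. Thus $F(T_\eps\lat)\le F(\lat)$ for all small $|\eps|$, contradicting Corollary~\ref{cor:shear}.

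So every summand has rank one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D:=\det(\lat)\ge1$, and let $\widetilde\lat$ be any maximizer of $F$ on $\mathcal X_D$. By Theorem~\ref{thm:maximizer} it has an orthogonal basis, and by weak stability the lengths $\ell_1,\ldots,\ell_n$ of the basis vectors are at least one. Since $f$ is strictly decreasing,
\[
  F(\lat)\le F(\widetilde\lat)=\sum_{\vec z\in\Z^n\setminus\{\vec0\}}f(\ell_1^2z_1^2+\cdots+\ell_n^2z_n^2)\le F(\Z^n)\;,
\]
and the last inequality is strict unless every $\ell_j$ equals one. If $F(\lat)=F(\Z^n)$, then $\lat$ is itself a maximizer, and taking $\widetilde\lat=\lat$ shows that $\lat$ has an orthonormal basis. Conversely, a lattice with an orthonormal basis clearly has $F(\lat)=F(\Z^n)$.
\end{proof}

\end{document}
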